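\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\defn}[1]{{\bfseries #1}}
\newcommand{\p}{\mathbf p}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\pr}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Random rigid partitions: from high connectivity to efficient reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Vill\'anyi's solution of the Lov\'asz--Yemini conjecture, the edge lengths of a $d(d+1)$-connected graph determine a generic embedding of its vertices in $\RR^d$ up to isometry. Finding an embedding with given edge lengths is, however, NP-hard in general. We prove an algorithmic counterpart of Vill\'anyi's theorem in dimensions $d\le4$. Take an arbitrary embedding with integer coordinates, and perturb the last $O(\log n)$ bits of each coordinate at random. If the graph has maximum degree $\Delta$ and is $(C\log\log\Delta)^C$-connected, then with high probability the embedding can be recovered from its exact edge lengths in polynomial time. The connectivity needed does not depend on the number $n$ of vertices. In particular, the result covers all $k$-regular $k$-connected graphs once $k$ exceeds an absolute constant.

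We show that the rigid partitions of Krivelevich, Lew and Michaeli, read over the $2$-adic integers, give a lifting algorithm. We then prove that a random vertex colouring produces such partitions even when the degrees are constant and the expansion is sublinear.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices, let $\p:V\to\RR^d$, and write $\ell(u,v)=\|\p(u)-\p(v)\|^2$. The \defn{framework} $(G,\p)$ is \defn{globally rigid} if every map $V\to\RR^d$ that gives the same values of $\ell$ on $E$ gives the same values on all pairs. The graph $G$ is \defn{globally rigid in $\RR^d$} if this holds whenever the coordinates of $\p$ are algebraically independent. To \defn{reconstruct} a framework is to compute $\ell$ on all pairs, and hence $\p$ up to isometry, from $G$ and the values of $\ell$ on $E$.

Lov\'asz and Yemini~\cite{LY} proved that $6$-connected graphs are rigid in the plane, and conjectured that high connectivity forces rigidity in every dimension. Jackson and Jord\'an~\cite{JJ} strengthened the planar result to global rigidity. Krivelevich, Lew and Michaeli~\cite{KLM} used rigid partitions to show that connectivity $O(d^2\log^2n)$ implies rigidity in $\RR^d$. Vill\'anyi then removed the dependence on $n$.

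\begin{theorem}[Vill\'anyi~\cite{Vil}]\label{thm:vil}
Every $d(d+1)$-connected graph is globally rigid in $\RR^d$.
\end{theorem}

Much has been learned since about which graphs are rigid; see~\cite{KLM2,Pel} for pseudorandom and random graphs, and~\cite{Gra,Det} for dimension three. Results of this kind do not provide a way to find the embedding, which is the task in sensor network localization and in molecular distance geometry. That task is NP-hard~\cite{Sax}, and remains hard when the solution is promised to be unique~\cite{AGY}. The efficient methods we know of need further assumptions. Trilateration~\cite{Ere} requires an ordering in which each new vertex has $d+1$ earlier neighbours. Semidefinite programming~\cite{SY} requires the embedding to be unique in all dimensions at once. Guarantees for matrix completion, such as~\cite{CR}, require a well-spread configuration and a random-like graph.

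In this paper we show that, in dimensions up to four, high connectivity makes reconstruction efficient for nearly all embeddings close to any given one.

\subsection{Reconstruction of highly-connected frameworks}

We model genericity in the manner of smoothed analysis~\cite{ST}. Let $\p_0:V\to\ZZ^d$ be arbitrary and let $N$ be a power of two. An \defn{$N$-perturbation} of $\p_0$ is a map $\p=\p_0+\xi$, where the vectors $\xi(v)$ are independent and uniform in $\{0,\dots,N-1\}^d$. The algorithm is not given $\p_0$.

\begin{theorem}[Highly connected graphs]\label{thm:main}
There are an absolute constant $C$ and a randomized polynomial-time algorithm with the following property. Let $d\le4$ and $\Delta\ge16$, and let $G$ be an $n$-vertex $(C\log\log\Delta)^C$-connected graph of maximum degree at most $\Delta$. Let $\p$ be an $N$-perturbation of an arbitrary $\p_0:V\to\ZZ^d$, where $N\ge n^C$. Then, given $d$, $G$ and the squared edge lengths, the algorithm reconstructs $(G,\p)$ with probability at least $1-1/n$.
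\end{theorem}

The running time is polynomial in $n$ and the bit-size of the lengths. After rescaling, the theorem thus applies to configurations on a fine grid within distance $\varepsilon$ of any real configuration, in time polynomial in $\log(1/\varepsilon)$. No assumption is made on the geometry of $\p_0$, or on the girth or expansion of $G$.

\begin{corollary}\label{cor:main}
There is an absolute constant $k_0$ such that the conclusion of Theorem~\ref{thm:main} holds for
\begin{enumerate}[label=(\roman*),nosep]
\item every $k$-regular $(k/2)$-connected graph with $k\ge k_0$;
\item every $(C\log\log n)^C$-connected graph on $n\ge16$ vertices.
\end{enumerate}
\end{corollary}

For fixed $k\ge k_0$, the first family contains all connected vertex-transitive graphs of degree $k$~\cite{Wat}, all $(n,k,\lambda)$-graphs with $\lambda\le k/2$~\cite{Fie}, and hence almost all $k$-regular graphs.

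The result has several limitations. The lengths must be exact. The constant $C$ and the exponent of the running time are very large. The restriction $d\le4$ is essential to our method, which uses the fact that a sum of at most four squares has no nontrivial $2$-adic zero. The factor $\log\log\Delta$ comes from passing to a regular subgraph, and cannot be removed from that step~\cite{PRS}. We expect the last two restrictions to be unnecessary, but do not prove this.

\begin{conjecture}
For every $d$ there is $k=k(d)$ such that the conclusion of Theorem~\ref{thm:main} holds in dimension $d$ for all $k$-connected graphs.
\end{conjecture}

\subsection{Rigid partitions and random colourings}

In~\cite{KLM}, which extends ideas from~\cite{LNPR}, rigidity is certified by collapsing each part of a vertex partition to a point. If the graphs between the parts are connected, the collapsed framework is infinitesimally rigid. Our embedding cannot be moved, but $2$-adically it is already collapsed: vertices whose positions share their last bits are close. We show that a rigid partition into residue classes allows the remaining bits to be found by Hensel lifting, much as in Dixon's algorithm for linear systems~\cite{Dix}.

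The residues form a uniformly random colouring, so we are led to ask when a random colouring yields a rigid partition. Sampling theorems for vertex connectivity~\cite{CGGHK,CHS} need connectivity of order at least $\log n$, and constant degree brings two new difficulties. First, a constant fraction of the vertices miss some colour. They must be discarded, which may disconnect other colours and force further discards. Second, the same residues are used in every round of the algorithm, so the progress made in a round must not depend on them. Proposition~\ref{prop:random} deals with both. It shows that a suitable \emph{fixed} subgraph is reconstructed \emph{entirely} with very high probability. Its proof combines two-round exposure in the style of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} with a Peierls-type count. It also uses the sublinear expanders of Koml\'os and Szemer\'edi~\cite{KS}, and a core argument of the kind used by Alon and Kahale~\cite{AK}.

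\paragraph{Notation and terminology}
For disjoint vertex sets $X,Y$ of a graph $F$, we write $F[X,Y]$ for the bipartite graph between them. The \defn{density} of a graph is its number of edges divided by its number of vertices. The ring of $2$-adic integers is $\ZZ_2$. Logarithms are natural unless a base is shown, and we ignore rounding. We use the Lov\'asz Local Lemma, and the Chernoff bound $\pr(S\le\mu/2)\le e^{-\mu/8}$ for a sum $S$ of independent indicators with mean at least $\mu$; see~\cite{AS}. We also use that in a graph of maximum degree $D$, a given vertex lies in at most $(eD)^w$ connected sets of size $w$.

\paragraph{Paper organization}
Section~\ref{sec:lift} gives two ways of deducing new distances from known ones. Section~\ref{sec:port} finds, in an incomplete graph of known distances, a dense bounded-degree structure to which they can be applied. Section~\ref{sec:random} analyses random colourings of that structure. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

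\section{Reconstruction via rigid partitions}\label{sec:lift}

From now on $d\le4$ and $\p:V\to\ZZ^d$. The letter $F$ denotes a graph on $V$ on whose edges $\ell$ is known.

\subsection{Dyadic rigid partitions}

Let $Q=\{0,1,2\}^d$, and let $e_1,\dots,e_d\in Q$ be the unit vectors. An edge $uv$ of $F$ is \defn{short} if $2^{13}$ divides $\ell(u,v)$. Disjoint sets $V_q\subseteq V$, $q\in Q$, with \defn{seeds} $a_q,b_q\in V_q$, form a \defn{dyadic rigid partition} in $F$ if for all distinct $q,r\in Q$ the following hold.
\begin{enumerate}[label=(R\arabic*),nosep]
\item Every vertex of $V_q$ is joined to $a_q$ by a path of short edges of $F$.
\item $F[V_q,V_r]$ contains a path from $a_q$ to $b_r$, and a path from each vertex of $V_q$ to $a_q$ or $b_q$.
\item Every edge $uv$ of $F[V_q,V_r]$ satisfies $\ell(u,v)\equiv\|q-r\|^2\pmod{2^6}$.
\end{enumerate}
The sets $V_q$ need not cover $V$. Condition (R2) is modelled on the strong bipartite rigid partitions of~\cite{KLM}.

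Write $W=\bigcup_qV_q$. Call a map $m:W\to\ZZ_2^d$ \defn{normalized} if $m(a_0)=0$ and $m(a_{e_i})_k=0$ whenever $k>i$. We first show that the collapsed framework is infinitesimally rigid, with a loss of precision that does not depend on $n$.

\begin{lemma}\label{lem:kernel}
Let $m$ be normalized. Suppose that $\ip{q-r}{m(u)-m(v)}\equiv0\pmod{2^{j+1}}$ for all $q\ne r$ and all edges $uv$ of $F[V_q,V_r]$. Then $m\equiv0\pmod{2^j}$.
\end{lemma}

\begin{proof}
Modulo $2^{j+1}$, the function $\ip{q-r}{m(\cdot)}$ is constant on each component of $F[V_q,V_r]$. Put $\alpha_q=m(a_q)$ and $\beta_q=m(b_q)$. By (R2), $\ip{q-r}{\alpha_q-\beta_r}\equiv0\pmod{2^{j+1}}$.

Consider three points $q$, $q'=q+e_k$ and $q''=q+2e_k$ of $Q$. In the $k$-th coordinate we get
\[
\alpha_q\equiv\beta_{q'}\equiv\alpha_{q''},\qquad \beta_q\equiv\alpha_{q'}\equiv\beta_{q''},\qquad 2\alpha_q\equiv2\beta_{q''}\pmod{2^{j+1}}.
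\]
So these six numbers agree modulo $2^j$, and all further congruences are modulo $2^j$. Every point of $Q$ lies in such a triple for every $k$. Hence $\alpha_q\equiv\beta_q$, and $\ip{q-r}{\alpha_q-\alpha_r}\equiv0$ for all $q,r$.

Taking $r=0$ gives $\ip q{\alpha_q}\equiv0$, and therefore $\ip q{\alpha_r}+\ip r{\alpha_q}\equiv0$. Thus the matrix with rows $\alpha_{e_i}$ is skew-symmetric with zero diagonal. It is also triangular, so it vanishes. Taking $r=e_i$ now gives $\alpha_q\equiv0$ for all $q$. Finally, for $v\in V_q$ and any $k$, choose $r=q\pm e_k\in Q$. By (R2), $m(v)_k$ agrees with the $k$-th coordinate of $\alpha_q$ or of $\beta_q$, so it vanishes too.
\end{proof}

\begin{theorem}\label{thm:lift}
Given a dyadic rigid partition, one can compute $\ell$ on all pairs in $W$ in polynomial time.
\end{theorem}

\begin{proof}
If $8$ divides a sum of at most four integer squares, then all of them are even. Applying this six times shows that the ends of a short edge have the same position modulo $2^6$. By (R1), $\p$ is constant modulo $2^6$ on each $V_q$. As $F[V_q,V_r]$ has an edge, the congruence in (R3) holds for all $u\in V_q$ and $v\in V_r$, also when $q=r$.

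Put $z_i=\p(a_{e_i})-\p(a_0)$. By polarization,
\[
\ip{\p(v)-\p(a_0)}{z_i}\equiv q_i\pmod{2^5}\qquad(v\in V_q).
\]
In particular, the Gram matrix of $z_1,\dots,z_d$ is the identity modulo $2^5$. Apply the Gram--Schmidt process over $\ZZ_2$. The multiples subtracted have coefficients in $2^5\ZZ_2$. The resulting squared norms are $1$ modulo $2^5$, so they have square roots that are $1$ modulo $2^4$. We obtain an orthonormal basis $f_1,\dots,f_d$ of $\ZZ_2^d$. Define $x:W\to\ZZ_2^d$ by $x(v)_i=\ip{\p(v)-\p(a_0)}{f_i}$. Then $x$ is normalized, $x(v)\equiv q\pmod{2^4}$ on $V_q$, and $\sum_i(x(u)_i-x(v)_i)^2=\ell(u,v)$ for all $u,v\in W$.

Suppose that we know a normalized integer map $y\equiv x\pmod{2^j}$ for some $j\ge4$. For $j=4$ we may take $y=q$ on $V_q$. Expanding the square shows that $m=x-y$ satisfies
\[
\ip{q-r}{m(u)-m(v)}\equiv\tfrac12\big(\ell(u,v)-\|y(u)-y(v)\|^2\big)\pmod{2^{j+3}}
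\]
for every edge $uv$ with $u\in V_q$, $v\in V_r$ and $q\ne r$. The right-hand sides are known. A normalized solution of these linear congruences can be found in polynomial time, and by Lemma~\ref{lem:kernel} it equals $x-y$ modulo $2^{j+2}$. So we can compute $x$ modulo any power of two. Since $F[W]$ is connected, each $\ell(u,v)$ is a non-negative integer that is at most $n^2$ times the largest known value. Polynomially many steps therefore determine it.
\end{proof}

Say that a pair of vertices is \defn{covered} if it lies in the set $W$ of some dyadic rigid partition in $F$.

\begin{corollary}\label{cor:covered}
The set of covered pairs depends only on $F$ and on $\p$ modulo $2^{13}$. This set, and the values of $\ell$ on it, can be computed in polynomial time.
\end{corollary}

\begin{proof}
The first claim is clear from the definition. For the second, try all choices of seeds. Start with $V_q$ equal to the component of $a_q$ in the graph of short edges, and reject the seeds if two of these components coincide. Repeatedly delete a vertex that violates the second part of (R2). At the end, check the definition and apply Theorem~\ref{thm:lift}.

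Suppose that some dyadic rigid partition has these seeds. Since $\p$ is constant modulo $2^6$ on each starting set, and $0<\|q-r\|^2<2^6$ for $q\ne r$, the starting sets are distinct and satisfy (R3). No vertex of the given partition is ever deleted. So the procedure returns a dyadic rigid partition that contains it.
\end{proof}

\subsection{Small frameworks}

\begin{lemma}\label{lem:small}
Let $R$ be a $20$-connected graph with $v$ vertices and $e$ edges. There is a nonzero polynomial $f_R$ of degree at most $2^e$ such that, whenever $f_R(\p)\ne0$, the framework $(R,\p)$ can be reconstructed in time $2^{O(v)}$ times a polynomial in the input size.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:vil}, $R$ is globally rigid in $\RR^d$. Gortler and Thurston~\cite{GT} proved that a graph is generically globally rigid in $\RR^d$ if and only if it is so in $\CC^d$, with the same quadratic form.

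Consider the variety of pairs of complex embeddings $(\p,\p')$ with equal squared edge lengths. By B\'ezout's inequality~\cite{Hei}, the degrees of its irreducible components add up to at most $2^e$. If a component contains a pair whose distances do not all agree, then such pairs form a dense open subset of it. By complex global rigidity, the projection of this component to $\p$ is not dense. The projection therefore lies in a hypersurface of degree at most that of the component. Let $f_R$ be the product of the equations of these hypersurfaces.

If $f_R(\p)\ne0$, then $(R,\p)$ is globally rigid. We find each integer $\ell(a,b)$ by binary search, asking whether some real embedding has the given edge lengths and has $\ell(a,b)\le t$. This is one quartic equation and one quadratic inequality in $dv$ variables, so it can be decided in the stated time~\cite{Ren}.
\end{proof}

Call $\p$ \defn{generic for $R$} if $f_R(\p)\ne0$. By the Schwartz--Zippel lemma, an $N$-perturbation satisfies
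\begin{equation}\label{eq:SZ}
\pr(\p\text{ is not generic for }R)\le2^e/N.
\end{equation}

A graph is \defn{saturated} if each of its $20$-connected subgraphs on at most $40$ vertices spans a clique. The \defn{saturation} of $F$ is the least saturated graph containing it. If $\p$ is generic for all $20$-connected graphs on at most $40$ vertices of $V$, then Lemma~\ref{lem:small} extends $\ell$ from $F$ to its saturation in polynomial time. A \defn{block} is a maximal clique with at least $20$ vertices.

\begin{lemma}\label{lem:sat}
In a saturated graph the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item A vertex with $20$ neighbours in a clique is adjacent to every other vertex of that clique.
\item Distinct blocks share at most $19$ vertices.
\item If two disjoint cliques are joined by a matching of size $20$, then their union is a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
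Part (a) holds because $K_{22}$ minus an edge is $20$-connected, and (b) follows from (a). In (c), the $40$ ends of the matching span a $20$-connected graph, and hence a clique. Now apply (a) twice.
\end{proof}

\section{From high connectivity to bounded degree}\label{sec:port}

In this section $F\supseteq G$ is saturated. A \defn{port graph} is a simple graph $H$ whose vertices, called \defn{nodes}, are pairwise disjoint cliques of $F$. Each edge of $H$ carries a \defn{bar}, which is an edge of $G$ between the two cliques. The ends of the bars are the \defn{ports} of $H$. To \defn{split} a node is to replace it by the parts of a partition of it, with every edge following its port.

We call $H$ \defn{useful} if every subgraph of density greater than $20$ has two ports that are not adjacent in $F$. This property passes to subgraphs. It also survives splitting, since undoing a split can only raise the density of a subgraph.

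\begin{lemma}\label{lem:useful}
Let $h\ge40$, and let $G$ be $3h^{20}$-connected with maximum degree at most $\Delta$. If $F$ is not complete, then one can find in polynomial time a useful port graph of density at least $h/40$ and maximum degree at most $2\Delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sat}, a block is determined by any $20$ of its vertices, so the blocks can be listed. We partition $V$ into nodes. As long as some block has at least $h$ unused vertices, we make all of them one \emph{large} node, and call that block its \emph{home}.

For each remaining vertex $v$, choose a maximal set $S_v$ of $G$-neighbours of $v$ with at most $19$ members in any block. If $|S_v|\ge h$, then $\{v\}$ is a node, without a home. Suppose that $|S_v|<h$. Every other $G$-neighbour of $v$ then lies in a block together with $19$ members of $S_v$. Such a block contains $v$ by Lemma~\ref{lem:sat}(a), so there are at most $h^{19}$ of them. One of them, $T_v$, thus contains at least $2h$ $G$-neighbours of $v$. For each block $T$, the vertices $v$ with $T_v=T$, if there are any, form a \emph{small} node with home $T$. No two nodes have the same home.

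Each node now selects at least $h/19$ bars, leading to distinct other nodes.
\begin{itemize}[nosep]
\item A node $\{v\}$ without a home uses edges to $S_v$. This is possible because a node contains at most $19$ members of $S_v$.
\item A small node uses edges from one of its vertices $v$ to $T_v$. More than $h$ of these end in large nodes, and a large node contains at most $19$ vertices of $T_v$.
\item Let $X$ be a large node with home $T$. As $F$ is not complete, there is a vertex outside $T$, and it has at most $19$ neighbours in $T$. Hence $|V\sm X|\ge h$. By connectivity and K\"onig's theorem, $G$ has a matching of size $h$ between $X$ and $V\sm X$. No other node receives $20$ of its edges, as by Lemma~\ref{lem:sat}(b,c) that node would have home $T$. The node $X$ uses edges of this matching.
\end{itemize}
In all three cases, a block that is not the home of a node contains at most $19$ of the bars selected by that node.

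Keep one bar for each pair of nodes joined by a selected bar. The resulting port graph has density at least $h/38$. Suppose that a subgraph with $t$ nodes has more than $20t$ edges and that its ports form a clique. This clique lies in a block $T$. The node with home $T$, if any, selected fewer than $t$ of the bars of the subgraph, and every other node selected at most $19$. This is a contradiction, so the port graph is useful.

Finally, each port lies on at most $\Delta$ bars. So each node can be split into parts of degree at most $2\Delta$, all but one of which have degree at least $\Delta\ge h$. If there are $e$ edges, this leaves at most $38e/h+2e/h$ nodes.
\end{proof}

We will need a regular subgraph, which exists by the following result.

\begin{theorem}[Janzer and Sudakov~\cite{JS}]\label{thm:JS}
For every $r$ there is $C_r$ such that every graph with maximum degree $\Delta\ge3$ and average degree at least $C_r\log\log\Delta$ has an $r$-regular subgraph.
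\end{theorem}

The algorithm does not have to find the regular subgraph, but it does have to find a dense subgraph of bounded degree. The next lemma provides one. Its proof borrows the grouping by degrees and the cleaning of codegrees from~\cite{PRS,JS}.

\begin{lemma}\label{lem:bounded}
For every sufficiently large $D$ there is $C_D$ such that the following holds. In a graph of maximum degree at most $\Delta$, where $\Delta\ge16$, and density at least $(C_D\log\log\Delta)^{C_D}$, one can find in expected polynomial time a bipartite subgraph of density at least $D/2$ and maximum degree at most $\exp(2D^5)$.
\end{lemma}

\begin{proof}
If the graph contains $K_{D,D}$, we find it by exhaustive search. Assume that it does not, and put
\[
\beta=\frac1{2D},\quad\alpha=\frac{\beta}{20D},\quad y_0=e^{D^5},\quad K=100D^4\log\log\Delta,\quad L=2y_0(4K)^{1/\alpha}.
\]
A \emph{system} is a pair of disjoint vertex sets $A\ne\varnothing$ and $B$, together with a choice, for each $a\in A$, of a set of neighbours of $a$ in $B$. We call these sets \emph{members} and regard them as the edges of a multi-hypergraph on $B$. A system is \emph{$y$-good} if its members have size $D$, its degrees are at most $y^{1+\alpha}$, its pair degrees are at most $y^{1-\beta}$, and $|A|\ge y^{1-\alpha}|B|$. A $y$-good system with $1\le y\le y_0$ gives the required subgraph. Each random step below succeeds with inverse-polynomial probability, and is repeated until it does.

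\emph{Step 1: a $y$-good system for some $y\ge y_0$.}
Pass to a subgraph of minimum degree at least $100KL$. Put each vertex in $B$ with probability $1/(10L)$, and let $A$ consist of the other vertices with at least $K$ neighbours in $B$. A vertex lies in $A$ with probability at least $1/2$. So we obtain a system with members of size $K$ and $|A|\ge L|B|$.

At least half of the members contain no element of degree below $L/2$. The range $[L/2,\Delta]$ is covered by at most $K/D^2$ disjoint intervals $[y,y^{1+\alpha})$ with $y\ge L/2$. So each of these members has $D^2$ elements with degrees in one interval. Let $B_y$ be the set of elements with degrees in $[y,y^{1+\alpha})$. The degrees add up to $K|A|$, so for some $y$ with $B_y\ne\varnothing$ there are at least $y|B_y|/(2K)\ge2y^{1-\alpha}|B_y|$ members with $D^2$ elements in $B_y$. Keep only these members, each restricted to $D^2$ such elements.

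Call two elements \emph{partners} if their pair degree exceeds $y^{1-\beta}$. An element has at most $D^2y^{\alpha+\beta}$ partners, and any $D$ elements lie in fewer than $D$ members. So at most $|B_y|D(D^2y^{\alpha+\beta})^D\le y^{1-\alpha}|B_y|$ members contain an element together with $D$ of its partners. Discard them. In each remaining member, greedily choose $D$ elements no two of which are partners. The resulting system is $y$-good.

\emph{Step 2: from $y\ge y_0$ to $z=y^{\beta/4}$.}
Let $(A,B)$ be $y$-good. At least half of the members contain no element of degree below $y^{1-\alpha}/2$. Colour $B$ randomly with $D$ colours and sort the elements by the dyadic range of their degrees. By averaging, we obtain disjoint sets $B_1,\dots,B_D$ and numbers $d_i\ge y^{1-\alpha}/4$ with two properties. The degrees in $B_i$ lie in $[d_i,2d_i)$, and the family $A'$ of members meeting every $B_i$ has size at least $|A|/(10\log y)^D$.

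Put $Y=y^{1+\alpha}$, $p_i=d_i/Y\in[y^{-3\alpha},1]$ and $r=z/(Y\prod_ip_i)\le zy^{3\alpha D-1}\le1$. Keep each element of $B_i$ with probability $p_i$. Let each member of $A'$ whose elements are all kept \emph{survive} with probability $r$. In expectation, $z|A'|/Y$ members survive and at most $D|A|/Y$ elements are kept.

Condition on a given member surviving. The expected number of other survivors that meet it in two or more elements is at most $D^2y^{1-\beta}r\le D^2y^{-\beta/2}$. The expected number that meet it only in its element of $B_i$ is at most $2d_ir\prod_{j\ne i}p_j=2z$. By Markov's inequality, with probability at least $1/2$ there is no survivor of the first kind, and each of its elements lies in at most $z^{1+\alpha}$ survivors. Retain the survivors with these two properties. Since $z^\alpha\ge4D(10\log y)^D$ for $y\ge y_0$, their number exceeds $z^{1-\alpha}$ times the number of kept elements by at least $z|A'|/(4Y)$ in expectation. This yields a $z$-good system. We repeat Step 2 until the parameter is below $y_0$.
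\end{proof}

A port graph is \defn{clean} if each node is either a \defn{point}, meaning that all its bars use the same port, or a \defn{body}, meaning that its bars use distinct ports.

\begin{lemma}\label{lem:clean}
A bipartite port graph of density at least $\rho\ge16$ can be made clean, by deleting edges and nodes and splitting nodes, so that its density is at least $\rho^{1/4}/8$.
\end{lemma}

\begin{proof}
Let there be $e$ edges. On one side, call a port heavy if it lies on at least $\sqrt\rho$ bars. If half of the bars use heavy ports, keep only those bars, and let the heavy ports be the nodes of that side. At most $e/\sqrt\rho+e/\rho$ nodes remain. Otherwise keep one bar at each light port and no others, which leaves at least $e/(2\sqrt\rho)$ edges. In both cases that side is clean and the density is at least $\sqrt\rho/4$. Now treat the other side in the same way.
\end{proof}

\section{Rigid partitions from random colourings}\label{sec:random}

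Let $F^+(\p)$ be the saturation of the graph obtained by adding all covered pairs to $F$. This section is devoted to the following statement.

\begin{proposition}\label{prop:random}
For every sufficiently large $\delta$ there is $C(\delta)$ such that the following holds. Put $\theta=\delta^{1/3}$ and $\Lambda=\delta^{20}$. Let $H$ be a clean bipartite port graph with $\nu$ nodes, let $s\ge C(\delta)(\log n+\log^4\nu)$, and write $L(x)=2+\log_2\max\{1,x/s\}$. Assume that
\begin{enumerate}[label=(H\arabic*),nosep]
\item all degrees lie between $\delta$ and $\Lambda$;
\item every set of $x\le s$ nodes spans at most $\theta x/4$ edges;
\item at least $x/L(x)^2$ edges leave every set of $x\le\nu/2$ nodes.
\end{enumerate}
If the residues $\p(v)\bmod2^7$ are independent and uniform, then with probability at least $1-n^{-10}$ the ports of $H$ form a clique in $F^+(\p)$.
\end{proposition}

Throughout this section, $c$ denotes a positive constant that depends only on $\delta$ and may change from line to line.

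Let $A$ and $B$ be the sides of $H$. A \defn{type} is a pair $\tau=(q,r)\in Q^2$. Relative to $\tau$ we use the following terms. A port is \defn{correct} if it lies on side $A$ and has residue $q$, or lies on side $B$ and has residue $r$. A node is \defn{active} if it is a body, or a point whose port is correct. An edge is
\begin{itemize}[nosep]
\item \defn{open} if both its ports are correct;
\item \defn{ready} at its end $u$ if its port at the other end is correct and, when $u$ is a body, so is its port at $u$;
\item \defn{prepared} if those of its ports that lie in bodies are correct.
\end{itemize}
Each of these three events has probability at least $\pi:=2^{-14d}$. If an edge is ready at $u$, then its other end is active. If $u$ is active as well, then the edge is open.

By the Local Lemma, we can fix a partition of the nodes into sets $P$ and $M$ such that every node has at least $\delta/3$ neighbours in each. We expose the residues in two rounds. The second round consists of the points in $M$ and the body ports of the edges inside $M$. The first round consists of all other ports.

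\subsection{Weak nodes}

A node $u$ is \defn{$1$-weak} if, for some type, fewer than $2\theta$ of its edges to $P$ are ready at $u$, or $u\in P$ and fewer than $2\theta$ of its edges to $M$ are prepared. A node $u\in M$ is \defn{$2$-weak} if, for some type, fewer than $2\theta$ of its edges to $M$ are ready at $u$.

Let $Z_1$ be obtained from the set of $1$-weak nodes by repeatedly adding a node with at least $\theta$ neighbours in the current set. Let $Z_2$ be obtained in the same way from the $2$-weak nodes, working inside $H[M]$. Then $Z_i$ depends only on round $i$. A \defn{cluster} of a set is a component of the graph on that set in which nodes at distance at most $2$ in $H$ are joined. Let $\cE_i$ be the event that all clusters of $Z_i$ have at most $s_0:=s/(4\Lambda^3)$ nodes.

\begin{lemma}\label{lem:weak}
For $i=1,2$ the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item $\pr(\cE_i)\ge1-n^{-12}$.
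\item For every $t\ge1$ and every fixed set $U$ of at most $\Lambda^2t$ nodes, $\pr(\cE_i\text{ and }|U\cap Z_i|\ge t)\le e^{-t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that every set $S$ of at most $s/(\Lambda+1)$ nodes satisfies
\begin{equation}\label{eq:weak}
\pr(\text{all nodes of $S$ are $i$-weak})\le\exp(-\delta^{0.6}|S|).
\end{equation}
Let $S_1$ be the larger of $S\cap A$ and $S\cap B$. For each $u\in S_1$, fix one of the at most $2|Q|^2$ possible reasons for being weak. This reason concerns at least $\delta/3$ edges at $u$. By (H2), the edges concerned at any $S'\subseteq S_1$ reach at least $(\delta/\theta)|S'|$ nodes. Hall's theorem therefore gives each $u\in S_1$ a set of $\delta^{2/3}$ of its edges, with all far ends distinct. The relevant events for these edges depend on disjoint sets of ports. By the Chernoff bound, the probability in~\eqref{eq:weak} is at most $(2|Q|^2\exp(-\pi\delta^{2/3}/8))^{|S|/2}$, which suffices.

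Call a set \emph{bad} if it forms a single cluster and at least half of its nodes are $i$-weak. Put $\eta=e^{-\sqrt\delta}$. By~\eqref{eq:weak}, for $w\le s/(\Lambda+1)$ the expected number of bad sets of size $w$ that contain a given node is at most
\begin{equation}\label{eq:bad}
(e\Lambda^2)^w\,2^w\exp(-\delta^{0.6}w/2)\le\eta^{2w}.
\end{equation}

Build $Z_i$ one node at a time. At every moment, each node that is not weak has $\theta$ earlier neighbours in its own cluster. So by (H2), every cluster with at most $s$ nodes is bad. The first cluster to exceed $s_0$ nodes has at most $\Lambda^2s_0+1\le s/(\Lambda+1)$ of them. By~\eqref{eq:bad}, this happens with probability at most $2\nu\eta^{2s_0}$, which proves (a).

Suppose that $\cE_i$ holds and $S\subseteq Z_i$, where $|S|=t$. The clusters of $Z_i$ that meet $S$ are bad, and their sizes add up to at least $t$. They are at distance at least $3$ from one another, and for such sets the events of being bad are independent. Choose one node of $S$ in each cluster and use~\eqref{eq:bad}. This gives
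\[
\pr(\cE_i\text{ and }S\subseteq Z_i)\le\eta^t\Big(1+\sum_{w\ge1}\eta^w\Big)^t\le(2\eta)^t.
\]
There are at most $(e\Lambda^2)^t$ choices of $S\subseteq U$, and (b) follows.
\end{proof}

\subsection{Connectivity in all types}

Let $K=(V(H)\sm Z_1)\cup(M\sm Z_2)$. For a type $\tau$, let $\Gamma_\tau$ be the graph formed by the active nodes of $K$ and the open edges between them. Note that $K$ does not depend on $\tau$.

\begin{lemma}\label{lem:connected}
With probability at least $1-n^{-10}$, the events $\cE_1$ and $\cE_2$ hold and every $\Gamma_\tau$ is connected.
\end{lemma}

\begin{proof}
Fix $\tau$. A node outside $Z_1$ has at least $\theta$ ready edges to $P\sm Z_1$. A node of $M\sm Z_2$ has at least $\theta$ ready edges to $M\sm Z_2$. So $\Gamma_\tau$ has minimum degree at least $\theta$, and so does its subgraph induced by $P$. By (H2), all components of both graphs have more than $s$ nodes. Call the components of the second graph \emph{cores}. They are determined by the first round. Under $\cE_1$, every component of $\Gamma_\tau$ has a node outside $Z_1$, and therefore contains a core.

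\emph{From a disconnection to a cut of $M$.}
Say that $w\in M\sm Z_1$ is \emph{eligible} for a core if some edge from $w$ to that core is ready at $w$. Every such $w$ is eligible for some core. Every node of a core has a prepared edge to some $w\in M\sm Z_1$, and this edge is ready at $w$. So for any $j$ cores, at least $js/\Lambda$ nodes are eligible for one of them. By Hall's theorem, we can assign each $w\in M\sm Z_1$ to a core for which it is eligible, so that every core receives at least $s/(2\Lambda)$ nodes. If $w$ turns out to be active, then it lies in the same component of $\Gamma_\tau$ as its core.

For each nonempty proper family $\cX$ of cores, we define a set $X\subseteq M$. Outside $Z_1$, it consists of the nodes assigned to $\cX$. The nodes of $M\cap Z_1$ are placed so as to minimize the number $b$ of edges between $X$ and $M\sm X$. We give complementary sets to complementary families, and make all these choices using only the first round. Each node of $M\cap Z_1$ has at least $\delta/6$ neighbours in its own part of $M$.

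Say that $X$ \emph{separates} if $\Gamma_\tau$ has no path from $X\sm Z_1$ to $M\sm(X\cup Z_1)$. If $\cE_1$ holds and $\Gamma_\tau$ is disconnected, then some $X$ with $s/(2\Lambda)\le|X|\le|M|/2$ separates. Fix $x$ in this range, and put
\[
L=L(x),\qquad b_0=\gamma x/L^3,
\]
where $\gamma=\gamma(\delta)$ is a small constant, chosen before $C(\delta)$. We have $x/L^3\ge cs$ and $L\le2+\log_2\nu$. Hence, by taking $C(\delta)$ large, we may assume that
\begin{equation}\label{eq:scale}
\frac{x\log\nu}{s}+\log n\quad\text{is an arbitrarily small constant multiple of }b_0.
\end{equation}
We bound the probability that $\cE_1$ and $\cE_2$ hold and some $X$ of size $x$ separates. Large cuts will be crossed in the second round. Small cuts are so few that both rounds can be used against them.

\emph{Case 1: $b\ge b_0$.}
Condition on the first round. There are at most $\nu^{2\Lambda x/s}$ families $\cX$ with $|X|=x$; fix one. Let $U$ be the set of ends of the $b$ cut edges, and put $t=\pi b/(20\Lambda)$. Fix a matching of $b/(2\Lambda)$ cut edges. Call a node $u\in U\cap Z_1$ \emph{starved} if fewer than $2\theta$ of its edges to its own part of $M$ are ready at $u$. Each of the following statements fails with probability at most $e^{-cb}$.
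\begin{enumerate}[label=(\roman*),nosep]
\item At least $5t$ edges of the matching are open.
\item Either $|U\cap Z_2|<t$, or $\cE_2$ fails.
\item Fewer than $t$ nodes are starved.
\end{enumerate}
For (i) this is the Chernoff bound, and for (ii) it is Lemma~\ref{lem:weak}(b). For (iii), a given node is starved with probability at most $e^{-\pi\delta/48}$. Among any $t$ nodes there are $t'=t/(2\Lambda^2)$ at pairwise distance at least $3$. So (iii) fails with probability at most $(2eb/t')^{t'}e^{-\pi\delta t'/48}\le e^{-t'}$.

Assume $\cE_1$, $\cE_2$ and (i)--(iii). Let $\Gamma'$ be the subgraph of $\Gamma_\tau$ induced by $M\sm Z_2$, with the cut edges removed. Consider a component of $\Gamma'$ that is contained in $Z_1$. It has at most $s$ nodes, so by (H2) at least half of them have degree at most $\theta$ in $\Gamma'$. Such a node $u$ has fewer than $\theta$ neighbours in $Z_2$, and hence fewer than $2\theta$ ready edges to its own part of $M$. As $u$ is not $2$-weak, it lies in $U$, so it is starved. The components contained in $Z_1$ thus have fewer than $2t$ nodes in total.

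By (i) and (ii), some open edge of the matching avoids these components and $Z_2$. Each of its ends is joined in $\Gamma'$ to a node outside $Z_1$ in its own part. So $X$ does not separate. By~\eqref{eq:scale}, Case 1 contributes at most $3\nu^{2\Lambda x/s}e^{-cb_0}\le n^{-14}$.

\emph{Case 2: $b<b_0$.}
Here we condition on nothing. By (H2), a component of $H[X]$ with $y\le s$ nodes sends at least $(\delta/3-\theta/2)y\ge y$ edges to $M\sm X$. Let $Y$ be the union of the components of $H[X]$ with more than $s$ nodes. Then $|X\sm Y|<b_0$. Consequently $Y$ belongs to the family $\cY$ of all subsets of $M$ that have between $x/2$ and $x$ nodes, at most $x/s$ components, and at most $b_0$ outside neighbours in $M$. This family is not random.

To describe a set in $\cY$, name a node in each component. Then explore $H[M]$ from these nodes by a fixed rule, asking of each new neighbour whether it belongs to the set. There are at most $2x$ questions and at most $b_0$ negative answers. For small $\gamma$ this gives
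\begin{equation}\label{eq:count}
|\cY|\le\nu^{x/s}(2ex/b_0)^{b_0}\le\nu^{x/s}\exp\big(\sqrt\gamma\,x/L^2\big).
\end{equation}

Fix $Y\in\cY$. Extend the cut $(Y,M\sm Y)$ to $H$ by letting each node of $P$ follow one fixed neighbour in $M$. The smaller part has between $x/2$ and $(\Lambda+1)x$ nodes. So by (H3), at least $cx/L^2$ edges cross the extended cut. Each of them extends, through the fixed neighbours, to a path of at most three edges from $Y$ to $M\sm Y$. A node lies on at most $2\Lambda^2$ of these paths, so we can pick $j\ge cx/L^2$ node-disjoint ones.

All edges of such a path are open with probability at least $\pi^3$, independently for different paths. Put $t=\pi^3j/4$. By the Chernoff bound and Lemma~\ref{lem:weak}(b), with probability at least $1-2e^{-cx/L^2}$ either $\cE_1$ fails, or at least $2t$ of the paths are open and fewer than $t$ of them meet $Z_1$. These constants do not depend on $\gamma$. We may therefore choose $\gamma$ so that $t\ge b_0$ and so that, by~\eqref{eq:scale} and~\eqref{eq:count}, this holds for all $Y\in\cY$ with probability at least $1-n^{-14}$.

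In that event, and under $\cE_1$, take the set $Y$ obtained from $X$. It has $t$ disjoint open paths that avoid $Z_1$, and these lie in $\Gamma_\tau$. Since $|X\sm Y|<t$, one of them ends outside $X$. So $X$ does not separate.

A union bound over $x$ and $\tau$, together with Lemma~\ref{lem:weak}(a), completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:random}}

Assume the conclusion of Lemma~\ref{lem:connected}. The components of $H$ have more than $s$ nodes, so some node lies outside $Z_1$, and every $\Gamma_\tau$ has an edge. For $q\in Q$, let $V_q$ be the set of ports of residue $q$ that lie in nodes of $K$. Choose $a_q\in V_q$ on side $A$ and $b_q\in V_q$ on side $B$. We check that this is a dyadic rigid partition.

Let $\tau=(q,r)$ with $q\ne r$. The bar of every edge of $\Gamma_\tau$ lies in $F[V_q,V_r]$. A body in $K$ is a clique of $F$ with ports of every residue in $Q$, so its correct ports lie in one component of $F[V_q,V_r]$. Since $\Gamma_\tau$ is connected, all correct ports of nodes of $K$ lie in one component of $F[V_q,V_r]$. Applying this to the types $(q,r)$ and $(r,q)$ gives (R2). For $\tau=(q,q)$, every edge of $F$ between correct ports is short, and the same argument gives (R1). Condition (R3) is clear.

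Hence $W=\bigcup_qV_q$ lies in a block $T$ of $F^+(\p)$. Call a node \emph{solved} if all its ports lie in $T$. A point in $K$ has at least $\theta\ge20$ neighbours in $W$, and a body in $K$ has at least $20$ ports in $W$. By Lemma~\ref{lem:sat}(a), all nodes of $K$ are solved.

Suppose that there are unsolved nodes. They lie in $Z_1$, so they induce components with at most $s$ nodes. By (H1) and (H2), one of them has at least $40$ solved neighbours. If it is a point, or a body with $20$ ports in $T$, this contradicts Lemma~\ref{lem:sat}(a). Otherwise $20$ bars match its ports outside $T$ to $T$, which contradicts Lemma~\ref{lem:sat}(c). So all ports of $H$ lie in $T$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a large constant $\delta$, and put $\rho=(2\delta)^4$, $r=2(8\rho)^4$ and $s_1=2C(\delta)\log n$. Note that $r\le\delta^{20}$. By Theorem~\ref{thm:JS}, we can fix a large $D$ such that every graph of density at least $D/2$ and maximum degree at most $\exp(2D^5)$ has an $r$-regular subgraph. The constant $C$ is chosen last. Since $n$ exceeds the connectivity of $G$, we may assume that $n$ is large.

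Let $F\supseteq G$ be saturated and not complete. By Lemmas~\ref{lem:useful} and~\ref{lem:bounded}, we can compute a useful bipartite port graph $H_0$ of density at least $D/2$ and maximum degree at most $\exp(2D^5)$. For a port graph $H$, let $R(H)\subseteq F$ be the graph on its ports whose edges are the bars and all pairs of ports in a common node. The degrees of $R(H_0)$ are bounded by an absolute constant.

\begin{lemma}\label{lem:progress}
At least one of the following holds.
\begin{enumerate}[label=(\Alph*),nosep]
\item Some set of at most $rs_1$ vertices is not a clique of $F$ and induces a $20$-connected subgraph of $R(H_0)$.
\item Some pair that is not an edge of $F$ is an edge of $F^+(\p)$ with probability at least $1-n^{-10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:clean} to an $r$-regular subgraph of $H_0$. This gives a clean useful port graph $H_1$ of density at least $\rho$ and maximum degree at most $r$, with $R(H_1)\subseteq R(H_0)$.

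Suppose first that some subgraph of $H_1$ on at most $s_1$ nodes has density at least $80$. By Mader's theorem~\cite{Mad}, average degree $4k$ forces a $(k+1)$-connected subgraph. So there is a $41$-connected subgraph $H$ on at most $s_1$ nodes. We claim that $R(H)$ is $20$-connected. Delete at most $19$ ports. The nodes that lose no port remain connected to each other. Any other node that still has a port is a body, and at least $41-2\cdot19$ of its remaining bars lead to untouched nodes. This proves the claim. Since $H_1$ is useful, the ports of $H$ satisfy (A).

Now assume that all subgraphs of $H_1$ on at most $s_1$ nodes have density below $80$. If some subgraph on at most $\log^5n$ nodes has density at least $2\delta$, call it $H_2$, and put $s=s_1$ and $\delta'=\delta$. Otherwise put $H_2=H_1$, $s=\log^5n$ and $\delta'=\rho/2$. In both cases $H_2$ has density at least $2\delta'$. Moreover, every subgraph of $H_2$ satisfies (H2), the upper bound in (H1) and the condition on $s$ in Proposition~\ref{prop:random}, with $\delta'$ in place of $\delta$.

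We extract an expander as in~\cite{KS}. Put $w(x)=2-1/(L(x)-1)$, a non-decreasing function with values in $[1,2]$. Choose a subgraph $H\subseteq H_2$, with $\nu$ nodes, that maximizes $\mu=|E(H)|/(\nu w(\nu))$. Then $\mu\ge\delta'$. By maximality, the number of edges leaving a set of $x\le\nu/2$ nodes is at least
\[
\mu\big(\nu w(\nu)-xw(x)-(\nu-x)w(\nu-x)\big)\ge\mu x\big(w(2x)-w(x)\big).
\]
For $x\ge s$ this is at least $x/L(x)^2$. Also by maximality, every degree is at least $\mu(\nu w(\nu)-(\nu-1)w(\nu-1))\ge\delta'$. Together with (H2), this gives (H3) for $x<s$ as well.

So Proposition~\ref{prop:random} applies to $H$. Since $H_1$ is useful, two ports of $H$ are not adjacent in $F$, and (B) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be the saturation of $G$. While $F$ is not complete, the algorithm performs the following round.
\begin{enumerate}[nosep]
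\item Compute $H_0$, and search for a set as in (A). As $R(H_0)$ has bounded degree, it has only polynomially many connected sets of size $O(\log n)$.
\item If such a set is found, reconstruct it by Lemma~\ref{lem:small}, and add all its pairs to $F$.
\item Otherwise, draw $n^5$ independent uniform maps $\p':V\to\{0,\dots,2^{13}-1\}^d$, and choose a non-edge of $F$ that lies in all the graphs $F^+(\p')$. Using the true lengths, compute $\ell$ on $F^+(\p)$ by Corollary~\ref{cor:covered} and Lemma~\ref{lem:small}. Add \emph{only the chosen pair} to $F$.
\item Replace $F$ by its saturation.
\end{enumerate}
There are fewer than $n^2$ rounds, and each takes polynomial time once the procedure of Lemma~\ref{lem:bounded} is cut off after polynomially many steps. The cut-off can be chosen to cause failure with probability at most $n^{-4}$ per round.

The graphs $F$, and the sets and pairs chosen in the rounds, are functions of $G$ and of the algorithm's own random choices. They are therefore independent of $\p$.

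By~\eqref{eq:SZ}, with probability $1-O(n^{40}/N)$ the map $\p$ is generic for all $20$-connected graphs on at most $40$ vertices. In that case all distances obtained by saturation are correct. Each graph used in Step 2 has $O(\log n)$ edges and is independent of $\p$. So for large $C$, the map $\p$ is generic for it with probability at least $1-n^{-4}$.

Consider Step 3. Since $2^{13}$ divides $N$, the graphs $F^+(\p)$ and $F^+(\p')$ have the same distribution. By Lemma~\ref{lem:progress}, a pair to choose exists with probability at least $1-n^{-5}$. A pair that is missing from $F^+(\p)$ with probability more than $n^{-4}$ passes all the trials with probability at most $e^{-n}$. Hence the step computes the distance of its chosen pair with probability at least $1-n^{-5}-n^2e^{-n}-n^{-4}$.

Adding these failure probabilities over all rounds gives less than $1/n$. When no failure occurs, the algorithm ends with $F$ complete and with $\ell$ known on all pairs.
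\end{proof}

\end{document}
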